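\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\un}{\underline}

\begin{document}
\title[]{On the energy of the binormal flow\\ for open and closed curves with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Vega attached an energy to the binormal flow evolution of a polygonal line with equally spaced, rapidly flattening corners. It measures the high frequencies of the derivative of the tangent vector, and it is constant except for a jump at the singular time. We prove this law under the necessary and sufficient condition that the corners be square summable. In averaged form we prove it for curves whose curvature is a measure, with large corners at arbitrary positions. We show that a logarithmic correction of the energy is conserved through the formation of corners, with no jump. Finally, we prove the law at every irrational time for closed polygons, and more generally for closed curves of finite total curvature without cusps.
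\end{abstract}
\maketitle

\section{Introduction}
We study the energy that the corners of a curve radiate under the binormal flow
\begin{equation}\label{BF}
\chi_t=\chi_x\wedge\chi_{xx}.
\end{equation}
Here $\chi(t,\cdot)$ is a curve in $\R^3$ and $x$ is its arclength. The equation was proposed by Da Rios \cite{DaR} as a model for a thin vortex filament; see \cite{JeSe} for its relation to the Euler equations.

The tangent vector $T=\chi_x\in\mathbb S^2$ solves the Heisenberg equation
\begin{equation}\label{SM}
T_t=(T\wedge T_x)_x,
\end{equation}
and $\chi$ is recovered from $T$ by integration. If $(T,e_1,e_2)$ is a direct parallel frame and $N=e_1+ie_2$, then
\begin{equation}\label{frame}
T_x=\Re(\overline uN),\qquad N_x=-uT.
\end{equation}
Hasimoto \cite{Ha} found that the filament function $u$ solves the focusing cubic Schr\"odinger equation, up to a phase depending on time. A corner corresponds to a Dirac mass in $u$, which is critical for the scaling. The model case is $u=\alpha e^{ix^2/4t}/\sqrt t$. By \cite{GRV} the associated curve has at $t=0$ one corner, whose angle $\theta$ is given by
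\begin{equation}\label{angle}
\sin\frac\theta2=e^{-\pi\alpha^2/2}.
\end{equation}
We use \eqref{angle} to attach a number $\alpha_j\geq0$ to any corner of angle $\theta_j\in(0,\pi]$. The size $d_j$ of the jump of $T$ then satisfies $d_j^2=4(1-e^{-\pi\alpha_j^2})$. A corner of angle $0$ is called a cusp.\\

Banica and Vega \cite{BV5} constructed the evolution of polygonal lines with corners at the integers. In \cite{BVen} they introduced the energy
$$\Xi(T)=\lim_{k\to\infty}\int_k^{k+1}|\widehat{T_x}(\xi)|^2d\xi,\qquad \hat f(\xi)=\int e^{2\pi ix\xi}f(x)dx,$$
where $k\in\mathbb N$. Assuming $\sum_j(1+|j|)^{2s}\alpha_j^2<\infty$ with $s=3$, they proved that
\begin{equation}\label{BVlaw}
\Xi(T(t))=4\pi\sum_j\alpha_j^2\quad\text{for }t>0,\qquad \Xi(T(0))=4\sum_j(1-e^{-\pi\alpha_j^2}).
\end{equation}
Small perturbations of one corner had been treated in \cite{BV4note}, and the pointwise growth of $\widehat{T_x}$ was studied afterwards in \cite{BVgr}. The evolution of polygonal lines is known for $s>3/2$, see \cite{BLTV1}. For $s>0$, solutions are constructed in \cite{BLTV2} starting from $t=1$, but their trace at $t=0$ is not identified. All these works on several corners write $u$ as a superposition of free waves issued from the integers, with decaying coefficients. This leaves out corners in general position, as well as closed polygons. For regular polygons, \S4 of \cite{BVen} uses an analogue of \eqref{BVlaw} as a working hypothesis.\\

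Our aim is to remove these restrictions from \eqref{BVlaw}. Let $\|f\|_{ul}=\sup_x\|f\|_{L^2(x,x+1)}$. By a \emph{solution} on a time interval $I$ we mean a map $T\in C(I;L^2_{loc}(\R;\mathbb S^2))$ such that $\|T_x(t)\|_{ul}\in L^1_{loc}(I)$ and \eqref{SM} holds in the sense of distributions. The solutions of \cite{BV5,BVen} are of this kind, since $|T_x|\leq C/\sqrt t$. Along with $\Xi$ we use its averaged version
$$\overline\Xi(T)=\lim_{L\to\infty}\frac1L\int_0^L|\widehat{T_x}(\xi)|^2d\xi .$$
We say that it exists if $\widehat{T_x}\in L^2_{loc}$ and the limit exists and is finite.

If $T_0$ has locally bounded variation, its \emph{curvature measure} $\nu$ is the length measure of $T_0$ as a path in $\mathbb S^2$. A corner is an atom of mass $\pi-\theta_j$. We assume that
\begin{equation}\label{H}
\sum_{n\in\Z}\nu([n,n+1))^2<\infty,\qquad\text{and there is no cusp.}
\end{equation}
This allows all curves of finite total curvature without cusps. For a polygonal line without cusps whose side lengths are bounded below, it says exactly that $\sum_j\alpha_j^2<\infty$.

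\begin{theorem}\label{th}
Let $T_0$ satisfy \eqref{H}. There is exactly one solution $T$ on $\R$ with $T(0)=T_0$, and
\begin{equation}\label{law}
\overline\Xi(T(t))=4\pi\sum_j\alpha_j^2\quad\text{for all }t\neq0,\qquad \overline\Xi(T(0))=4\sum_j(1-e^{-\pi\alpha_j^2}),
\end{equation}
where the sums run over the corners of the initial curve. If this curve is a polygonal line with corners at the integers, then \eqref{law} holds with $\Xi$ in place of $\overline\Xi$, and $\Xi(N(t))=4\pi\sum_j\alpha_j^2$ for $t\neq0$.
\end{theorem}

\begin{remark}
For a polygonal line with corners at the integers, $\int_k^{k+1}|\widehat{T_x}(0)|^2=\sum_jd_j^2$. So the condition $\{\alpha_j\}\in l^2$ is necessary for the initial energy to be finite. For corners in general position some averaging is needed already at $t=0$. Indeed, if $T_0$ is a step function with two non-orthogonal jumps, at $0$ and $1/4$, then these integrals oscillate with $k$.
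\end{remark}

The jump in \eqref{law} is an instance of a general law. We call $T:\R\to\mathbb S^2$ \emph{regulated} if for every $\epsilon>0$ there are a finite set $Z$ and $\delta>0$ such that $T$ oscillates by at most $\epsilon$ on each open interval of length at most $\delta$ that misses $Z$. Uniformly continuous maps and maps satisfying \eqref{H} are regulated. A regulated map has one-sided limits at every point, and we set
$$D(T)=\sum_j\varphi(d_j),\qquad \varphi(d)=-4\log\Big(1-\frac{d^2}4\Big)-d^2 .$$
Note that $\varphi(d_j)=4\pi\alpha_j^2-d_j^2\geq0$.

\begin{theorem}\label{thgen}
Let $T$ be any solution on $I$. Suppose that at one time $t_0\in I$ the map $T(t_0)$ is regulated, has no cusp, and $\overline\Xi(T(t_0))$ exists. Then at every time $t\in I$ at which $T(t)$ is regulated, $\overline\Xi(T(t))$ exists, and
\begin{equation}\label{logenergy}
\lim_{h\to0^+}-\frac4h\int\log\frac{1+T(t,x)\cdot T(t,x+h)}2\,dx=\overline\Xi(T(t))+D(T(t)).
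\end{equation}
This quantity is finite and has the same value at all such times.
\end{theorem}

\begin{remark}
The integrand in \eqref{logenergy} is the energy density of the integrable spin chain \cite{Is,FaTa}. Its quadratic part gives the quadratic variation of $T$. Thus \eqref{law} can be read as a nonlinear form of Wiener's theorem \cite{Wi} on the jumps of a function of bounded variation.
\end{remark}

Our last result concerns closed curves, which we scale to have length one. For a $1$-periodic map we use Fourier coefficients and set
$$\overline\Xi(T)=\lim_{L\to\infty}\frac1L\sum_{k=1}^L|\widehat{T_x}(k)|^2 .$$
Corners and the sets $Z$ are now counted modulo $1$. We describe the evolution of $T_0$ by approximation. Let $T_0^n\to T_0$ in $L^2(0,1)$ be smooth $1$-periodic maps whose curvature measures satisfy, with $b$ and $\delta>0$ independent of $n$,
\begin{equation}\label{bd}
\nu([x,x+\delta])\leq b<\pi\qquad\forall x\in\R .
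\end{equation}
Such sequences exist when $T_0$ has bounded variation and no cusp, see \S\ref{sectsol}; for a polygon one rounds off the corners. Let $T^n$ be the global smooth periodic solutions with these data \cite{DiWa,JeSm}.

\begin{theorem}\label{thclosed}
Let $T_0$ be $1$-periodic, of bounded variation on a period, and without cusps. For every $t$ the sequence $T^n(t)$ is precompact in $L^2(0,1)$. Let $T^*$ be any of its limit points. If $\pi t\notin\mathbb Q$, then
\begin{equation}\label{lawclosed}
\overline\Xi(T^*)=4\pi\sum_j\alpha_j^2,
\end{equation}
where the sum runs over the corners of $T_0$. For arbitrary $t$, if $T^*$ is regulated, then $\overline\Xi(T^*)+D(T^*)=4\pi\sum_j\alpha_j^2$.
\end{theorem}

\begin{remark}
No symmetry, and no arithmetic condition on the side lengths, is required. If $T_0$ has a corner, the theorem implies that at irrational times $T^*$ belongs neither to $H^{1/2}$ nor to $BV$. Its last assertion shows that $\sum_j\alpha_j^2$ is the same for all the polygons that occur in the evolution, which is the conservation law postulated in \S4 of \cite{BVen}. We do not determine here the shape of $T^*$ at rational times, where corners are expected \cite{DHV1}; already at $t=0$ they make \eqref{lawclosed} fail. For the Benjamin--Ono equation, where $BV$ data are subcritical, a high-frequency energy formula was recently obtained by Chen \cite{Ch} through nonlinear smoothing.
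\end{remark}

The proofs compare $\overline\Xi$ with the transmission coefficient of the Lax pair of \eqref{SM} \cite{Ta,FaTa}. The use of this coefficient at imaginary spectral parameter to control rough solutions comes from \cite{KiViZh,KoTa}. Since our data are large at the critical scale, we do not expand it in series. We express it through the bicycle equation, whose link with \eqref{BF} is described in \cite{BLPT}, and we find an exact formula for its difference with the quadratic energy. This difference is nonnegative and disappears unless the energy concentrates. To exclude concentration we localize in the spectral parameter near stationary points, in the spirit of \cite{DeZh}. We also use Galilean invariance, as in \cite{KPV,DHV1}.

In the next section we construct the spectral frame and its conserved quantities. Theorem \ref{thgen} is proved in \S\ref{sectgen} and Theorem \ref{th} in \S\ref{sectth}. Closed curves are treated in \S\ref{sectclosed}.

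\section{Asymptotic behavior in space of the spectral frame}\label{sectframe}
For $v\in\mathbb C^3$ let $\un v=\sum v_k\sigma_k$, where $\sigma_k$ are the Pauli matrices, so that $[\un v,\un w]=2i\,\un{v\wedge w}$. The dot product is bilinear. We use the operator norm on matrices, and recall that $\|A^{-1}\|=\|A\|$ on $SL_2(\mathbb C)$. Throughout, $\lambda=\tau+i\kappa$ and $O=(0,0)$. The Lax pair is
\begin{equation}\label{lax}
\psi_x=U\psi,\quad\psi_t=V\psi,\qquad U=-\frac{i\lambda}2\un T,\quad V=-\frac{i\lambda}2\un{T\wedge T_x}+\frac{i\lambda^2}2\un T .
\end{equation}

\begin{lemma}\label{lemframe}
Let $T$ be a solution on $I$. There is a continuous $SL_2(\mathbb C)$-valued function $\Psi(t,x,\lambda)$, entire in $\lambda$, that solves the first equation in \eqref{lax} for all $t$ and the second one for almost all $x$. For $P=(t,x)$ and $P'=(s,y)$, the matrix $\Phi(P,P')=\Psi(P)\Psi(P')^{-1}$ is the identity at $\lambda=0$ and satisfies $\Phi(\overline\lambda)^*=\Phi(\lambda)^{-1}$. If $t,s$ lie in a compact interval $J\subset I$, then
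\begin{equation}\label{growth}
\log\|\Phi(P,P')\|\leq\frac{|\kappa|}2|x-y|+C_J|\kappa|(1+|\tau|),
\end{equation}
and the last term can be dropped if $t=s$.
\end{lemma}

\begin{proof}
Since $T\wedge(T\wedge T_x)=-T_x$, equation \eqref{SM} gives $U_t-V_x+[U,V]=0$. Mollify $U,V$ in $x$, and let $\Phi^\epsilon(t;x,y)$ be the transfer matrix of $U^\epsilon$. By Duhamel's formula,
$$\partial_t\Phi^\epsilon=V^\epsilon(x)\Phi^\epsilon-\Phi^\epsilon V^\epsilon(y)+\int_y^x\Phi^\epsilon(t;x,z)\big([U^\epsilon,V^\epsilon]-[U,V]^\epsilon\big)(z)\,\Phi^\epsilon(t;z,y)dz.$$
The difference of commutators tends to zero in $L^1_{loc}$, because $U$ is bounded and $V\in L^1_{loc}$. So $\partial_t\Phi=V(x)\Phi-\Phi V(y)$ for $x,y$ in a set of full measure that does not depend on $\lambda$. Fix $y$ in this set, solve $\Psi_t=V\Psi$ on the line $x=y$ starting from the identity, and put $\Psi(t,x)=\Phi(t;x,y)\Psi(t,y)$.

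The matrices $U,V$ are traceless, vanish at $\lambda=0$, and satisfy $U(\overline\lambda)^*=-U(\lambda)$, $V(\overline\lambda)^*=-V(\lambda)$. This gives the algebraic properties. Their Hermitian parts have norms at most $|\kappa|/2$ and $|\kappa|(|T_x|/2+|\tau|)$. To get \eqref{growth}, integrate in time along a line $\{z\}\times J$ with $z\in[x,x+1]$ chosen so that $\int_J|T_x(t,z)|dt\leq\int_J\|T_x\|_{ul}dt$.
\end{proof}

Let $\kappa>0$. To a nonzero solution $\psi$ of $\psi_x=U\psi$ we associate the unit vector $m\in\R^3$ with components $\psi^*\sigma_k\psi/|\psi|^2$. A direct computation gives
\begin{equation}\label{bike}
m_x=\kappa\big(T-(T\cdot m)m\big)+\tau\,T\wedge m,\qquad(\log|\psi|)_x=\frac\kappa2T\cdot m=\frac\kappa2-\frac\kappa4|T-m|^2 .
\end{equation}
For $\tau=0$ this is the bicycle equation. For any measurable $T:\R\to\mathbb S^2$ we define
$$\E(T,\lambda)=\inf_\psi\,2\kappa\int|T-m|^2dx\in[0,\infty].$$
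If the integral is finite, then $\psi\to0$ at $-\infty$. As the Wronskian is constant, this happens for at most one $m$. For $\tau=0$ we have $|m_x|\leq\kappa$. Hence a family of maps with $\E(T,i\kappa)\leq C$ for all $\kappa\geq\kappa_0$ is precompact in $L^2_{loc}$.

\begin{lemma}\label{lemcons}
Let $T$ be a solution on $I$, and suppose that $\E=\E(T(t_0),\lambda)$ is finite for some $t_0\in I$. Then $\E(T(t),\lambda)=\E$ for all $t\in I$. Moreover \eqref{lax} has solutions $\psi^\pm$ with $\det(\psi^-,\psi^+)=1$ and
\begin{equation}\label{jost}
|\psi^-|\leq e^{\frac\kappa2(x-2\tau t)},\qquad|\psi^+|\leq e^{\E/8}e^{-\frac\kappa2(x-2\tau t)},\qquad2\kappa\int|T\pm m^\pm|^2dx\leq\E .
\end{equation}
In particular
\begin{equation}\label{Phibound}
\|\Phi((t,x),(s,y))\|\leq2e^{\E/8}e^{\frac\kappa2|x-y-2\tau(t-s)|}.
\end{equation}
\end{lemma}

\begin{proof}
Extend the minimizer at time $t_0$ to a solution $\psi^-$ of \eqref{lax}, and let $F=\frac\kappa2(x-2\tau t)-\log|\psi^-|$. Then
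\begin{equation}\label{flux}
F_x=\frac\kappa4|T-m^-|^2,\qquad F_t=-2\tau F_x+\frac\kappa2(T-m^-)\cdot(T\wedge T_x).
\end{equation}
The function $F(t_0,\cdot)$ is bounded. By \eqref{growth}, $F$ is bounded on $J\times\R$ for any compact interval $J\ni t_0$, so $\int F_xdx\leq C$ on $J$. Since $|F_t|\leq2|\tau|F_x+\sqrt{\kappa F_x}\,|T_x|$, we get for $t\in J$ and $L\geq1$
$$\frac1L\int_{L<|x|<2L}|F(t,x)-F(t_0,x)|dx\leq\frac CL+\frac C{\sqrt L}\int_J\|T_x\|_{ul}\,dt .$$
Thus the limits $F(t,\pm\infty)$ do not depend on $t$, and neither does $\E(T(t),\lambda)=8(F(t,\infty)-F(t,-\infty))$. We normalize $\psi^-$ so that $0\leq F\leq\E/8$.

Fix $t$. Solve $\psi_x=U\psi$ with $\psi(L)\perp\psi^-(L)$ and $\det(\psi^-,\psi)=1$. For $x\leq L$ we have $|\psi(x)|\leq e^{\kappa(L-x)/2}/|\psi^-(L)|$. A limit as $L\to\infty$ gives $\psi^+(t,\cdot)$ with the second bound in \eqref{jost}. It is the only solution that decays at $+\infty$ and has this Wronskian. By \eqref{growth} the time evolution preserves both properties, so $\psi^+$ solves \eqref{lax}.

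As $|\psi^-||\psi^+|\geq1$, the function $\log|\psi^+|+\frac\kappa2(x-2\tau t)$ takes values in $[0,\E/8]$. Its derivative in $x$ is $\frac\kappa4|T+m^+|^2$, which completes \eqref{jost}. Finally \eqref{Phibound} follows from $\Phi(P,P')=(\psi^-,\psi^+)(P)\,(\psi^-,\psi^+)(P')^{-1}$.
\end{proof}

We shall use the matrix $G=(\psi^-,\psi^+)\sigma_3(\psi^-,\psi^+)^{-1}$. Since $|(G-\un T)\psi^\pm|=|T\pm m^\pm||\psi^\pm|$,
\begin{equation}\label{GT}
|T-m^-|\leq\|G-\un T\|\leq|\psi^-||\psi^+|\big(|T-m^-|+|T+m^+|\big).
\end{equation}
The absence of cusps enters through the next lemma.

\begin{lemma}\label{lemcomp}
Given $0<b<\pi$ and $\delta>0$, there are $c,\epsilon_0>0$ depending only on $b$, and $\kappa_0\geq1$, with the following property. Let $T^\sharp$ be piecewise smooth with isolated jumps, with curvature measure $\nu$ satisfying \eqref{bd}. Let $|T-T^\sharp|\leq\epsilon\leq\epsilon_0$ and $\kappa\geq\kappa_0$, and assume that $\epsilon=0$ or $\tau=0$. Then \eqref{bike} has a solution on $\R$ with
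$$|T-m|(x)\leq\frac{2\epsilon}c+\int e^{-c\kappa|x-y|}d\nu(y),$$
and a solution with the same bound for $|T+m|$.
\end{lemma}

\begin{proof}
Let $b'=(b+\pi)/2$ and $c=\sin b'/b'$. Start \eqref{bike} from $m(x_0)=T^\sharp(x_0)$, and let $\beta$ be the angle between $m$ and $T^\sharp$. Then $d\beta\leq\kappa(\epsilon-\sin\beta)dx+d\nu$. As long as $\beta\leq b'$ we have $\sin\beta\geq c\beta$, so
$$\beta(x)\leq\frac\epsilon c+\int_{y\leq x}e^{-c\kappa(x-y)}d\nu(y)\leq\frac\epsilon c+\frac b{1-e^{-c\kappa\delta}}.$$
The last expression is smaller than $b'$ if $\epsilon_0$ is small and $\kappa_0$ is large. So the bound holds for all $x\geq x_0$, and we let $x_0\to-\infty$ along a subsequence. The second solution is obtained by replacing $T(x)$ with $-T(-x)$.
\end{proof}

\section{Proof of Theorem \ref{thgen}}\label{sectgen}
In this section $T$ is a function of $x$ alone and $\lambda=i\kappa$. Let $K(x)=\kappa e^{-\kappa x}\mathbf 1_{x>0}$. Since $(\kappa+\partial_x)(T-K*T)=T_x$,
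$$\Q(T,\kappa):=2\kappa\int|T-K*T|^2dx=\int\frac{2\kappa}{\kappa^2+4\pi^2\xi^2}|\widehat{T_x}(\xi)|^2d\xi .$$
We first record a Tauberian fact of classical type.

\begin{lemma}\label{lemtaub}
$\Q(T,\kappa)$ has a finite limit $\ell$ as $\kappa\to\infty$ if and only if $\overline\Xi(T)=\ell$. In this case $\frac1h\int|T(x+h)-T(x)|^2dx\to\ell$ as $h\to0^+$.
\end{lemma}

\begin{proof}
Consider the even measures $\mu_\kappa=|\widehat{T_x}(\kappa\xi)|^2d\xi$. Either hypothesis gives $\mu_\kappa([-L,L])\leq CL$ for $L\geq1$ and $\kappa$ large. So vague limits exist, and they can be tested against continuous functions that are $O(\xi^{-2})$. The equality $\overline\Xi(T)=\ell$ means that $\mu_\kappa\to\ell\,d\xi$ vaguely. Now $\Q(T,a\kappa)=\int\frac{2a}{a^2+4\pi^2\xi^2}d\mu_\kappa$. These kernels have integral one, and for $a>0$ they determine an even measure, by uniqueness of the Stieltjes transform. This proves the equivalence. The last quantity in the lemma equals $\int\frac{\sin^2\pi\xi}{\pi^2\xi^2}d\mu_{1/h}$.
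\end{proof}

The following identity is the main point of the section.

\begin{lemma}\label{lemdefect}
If $\E(T,i\kappa)<\infty$ and $m$ is the minimizer, then
\begin{equation}\label{defect}
\E(T,i\kappa)-\Q(T,\kappa)=\int\rho(y)\,\omega(y)\,dy\geq0,
\end{equation}
where
$$\rho=2\kappa|T-m|^2,\qquad\omega(y)=\frac14\int K(x-y)|T(x)-m(y)|^2dx .$$
\end{lemma}

\begin{proof}
Let $e=1-T\cdot m=\frac12|T-m|^2$ and $v=K*T$. Equation \eqref{bike} reads $m_x=\kappa(T-m)+\kappa em$. As $m$ is bounded,
\begin{equation}\label{duh}
m=v+K*(em).
\end{equation}
Hence $T-v\in L^2$, $1-T\cdot v=e+T\cdot K*(em)\in L^1$, and $|v|\to1$ at $\pm\infty$. Since $|T-v|^2=1-T\cdot v-\frac1{2\kappa}(|v|^2)_x$, we obtain
$$\int|T-v|^2=\int(1-T\cdot v)=2\int e-\iint K(x-y)\,e(y)\big(1-T(x)\cdot m(y)\big)dxdy .$$
It remains to multiply by $2\kappa$.
\end{proof}

\begin{lemma}\label{lemcorner}
Let $T$ be regulated.

(i) If $\E(T,i\kappa)$ is bounded as $\kappa\to\infty$, then $\E(T,i\kappa)-\Q(T,\kappa)\to D(T)<\infty$.

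(ii) If $T$ has no cusp and $\Q(T,\kappa)$ is bounded as $\kappa\to\infty$, then so is $\E(T,i\kappa)$.
\end{lemma}

\begin{proof}
(i) Let $m_\kappa$ be the minimizer. We start with an observation. Suppose that $\kappa_n\to\infty$ and that $T(y_n+s/\kappa_n)$ tends to a constant vector $a$ for $s<0$. Then $m_{\kappa_n}(y_n+s/\kappa_n)\to a$ for $s\leq0$. Indeed these functions are $1$-Lipschitz, and any limit solves $m_s=a-(a\cdot m)m$ with $m-a\in L^2(-\infty,0)$. Every solution other than $a$ tends to $-a$ at $-\infty$.

Given $\epsilon>0$, there are a finite set $Z$ and $L>0$ such that, for all large $\kappa$, $\omega\leq\epsilon$ at distance at least $L/\kappa$ from $Z$. Otherwise, since $T$ is regulated, we find $y_n$ and $\kappa_n\to\infty$ such that $\omega(y_n)>\epsilon$, while $T(y_n+s/\kappa_n)$ oscillates by at most $1/n$ on $|s|<n$. Along a subsequence these maps tend to a constant. The observation then gives $\omega(y_n)\to0$, a contradiction. So the region at distance at least $L/\kappa$ from $Z$ contributes at most $C\epsilon$ to \eqref{defect}, and this remains true if $Z$ and $L$ are enlarged.

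Now let $z\in Z$, with jump of size $d$, and write $y=z+s/\kappa$. By the observation, $m_\kappa\to T(z^-)$ for $s\leq0$. For $s>0$, by \eqref{bike}, both $|T-m_\kappa|^2/4$ and $\omega$ tend to the solution $r$ of $r_s=-2r(1-r)$, $r(0)=d^2/4$. So the contribution of $|s|<L$ tends to $\int_0^L8r^2ds$. As $L\to\infty$ this increases to
$$\int_0^{d^2/4}\frac{4r}{1-r}dr=\varphi(d),$$
also when $d=2$, where both are infinite. Enlarging $Z$ and $L$ and letting $\epsilon\to0$ proves (i).

(ii) For small $\epsilon$ choose a step function $T^\sharp$ with $|T-T^\sharp|\leq\epsilon$, whose jumps are uniformly separated and have size $O(\epsilon)$ outside a finite set $Z$. As $T$ has no cusp, $T^\sharp$ satisfies \eqref{bd} with $b$ independent of $\epsilon$. For large $\kappa$, Lemma \ref{lemcomp} gives a solution $m$ such that $w=|T-m|$ obeys
$$w\leq C\epsilon+Ch,\qquad h(x)=\sum_{z\in Z}e^{-c\kappa|x-z|}.$$
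Formula \eqref{duh} holds for every solution on $\R$, so
$$w\leq|T-K*T|+\tfrac12K*w^2\leq|T-K*T|+CK*h+C\epsilon\,K*w .$$
Fix $\epsilon$ with $C\epsilon\leq1/2$. Since $w$ is bounded we can iterate this inequality. We get $\|w\|_{L^2}\leq2\|T-K*T\|_{L^2}+C\|h\|_{L^2}=O(\kappa^{-1/2})$.
\end{proof}

We can now prove Theorem \ref{thgen}. By Lemmas \ref{lemtaub} and \ref{lemcorner}, $\E(T(t_0),i\kappa)$ tends to the finite number $E=\overline\Xi(T(t_0))+D(T(t_0))$. By Lemma \ref{lemcons}, $\E(T(t),i\kappa)\to E$ for every $t\in I$. If $T(t)$ is regulated, Lemmas \ref{lemcorner}(i) and \ref{lemtaub} give $\overline\Xi(T(t))=E-D(T(t))$.

To obtain \eqref{logenergy}, note that with $d=|T(x+h)-T(x)|$,
$$-4\log\frac{1+T(x)\cdot T(x+h)}2=d^2+\varphi(d).$$
The first term contributes $\overline\Xi$ by Lemma \ref{lemtaub}. For the second one, take $Z$ associated to a small $\epsilon$. For small $h$ we have $\varphi(d)\leq C\epsilon^2d^2$ when $[x,x+h]$ misses $Z$. The remaining $x$ contribute $\sum_Z\varphi(d_j)$ in the limit. Enlarging $Z$ and letting $\epsilon\to0$ completes the proof.

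\section{Proof of Theorem \ref{th}}\label{sectth}
\subsection{The solution}\label{sectsol}
To apply Theorem \ref{thgen} we need a solution that has no corners for $t\neq0$. The tool is a localized Cauchy formula, which will be used again in \S\ref{sectclosed}.

\begin{lemma}\label{lemcauchy}
Let $\Gamma$ be the oriented boundary of $\{|\Im z|>\kappa_1\}$, and let $f$ be holomorphic and bounded on $\{|\Im z|\geq\kappa_1\}$. Let $f_\eta$ be entire functions of finite order, measurable in $\eta\in\R$, with $|f_\eta(z)|\leq Ce^{C|\Re z-\eta|}$ on $\Gamma$. Then for $\Im\lambda>\kappa_1$,
$$f'(\lambda)=\frac1{2\pi i}\int_\Gamma\frac{\mathcal J(z)}{(z-\lambda)^2}dz,\qquad \mathcal J(z)=\frac1{\sqrt\pi}\int_\R e^{-(z-\eta)^2}(f-f_\eta)(z)\,d\eta .$$
\end{lemma}

\begin{proof}
With $f$ in place of $\mathcal J$ this is Cauchy's formula, and $\int e^{-(z-\eta)^2}d\eta=\sqrt\pi$. By the Phragm\'en--Lindel\"of principle, $e^{-(z-\eta)^2}f_\eta(z)$ is bounded in the strip $|\Im z|\leq\kappa_1$. So its integral over $\Gamma$ against $(z-\lambda)^{-2}$ vanishes, and we conclude by Fubini's theorem.
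\end{proof}

Define the complex orthogonal matrix $R(P,P')$ by $\Phi\,\un v\,\Phi^{-1}=\un{Rv}$. It is a rotation for real $\lambda$, and $\|R\|\leq C\|\Phi\|^2$. As a function of $P$ it satisfies
\begin{equation}\label{R}
R_xv=\lambda T\wedge Rv,\qquad R_tv=(\lambda T\wedge T_x-\lambda^2T)\wedge Rv .
\end{equation}
Let $\lambda=\tau$ be real and $A=R^{-1}$. Since $T\wedge N=-iN$, \eqref{frame} and \eqref{R} give
\begin{equation}\label{boost}
(AT)_x=AT_x,\qquad(e^{-i\tau x}AN)_x=-e^{-i\tau x}u\,AT .
\end{equation}
Thus $AT$ has filament function $e^{-i\tau x}u$.

We write $\|\nu\|^2=\int\nu([x,x+1])^2dx$, which is comparable to the sum in \eqref{H}. Suppose first that $T_0$ is smooth, that $\partial_xT_0$ has compact support, and that \eqref{bd} holds. Hasimoto's construction, applied to the global smooth solution of the cubic Schr\"odinger equation, gives a smooth solution $T$ on $\R$. By Lemma \ref{lemcomp}, for $\kappa\geq\kappa_0$,
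\begin{equation}\label{Ebound}
\E(T_0,\lambda)\leq2\kappa\|e^{-c\kappa|\cdot|}*\nu\|_{L^2}^2\leq C\iint e^{-c\kappa|x-y|/2}d\nu(x)d\nu(y)\leq C\|\nu\|^2 .
\end{equation}

\begin{lemma}\label{lemsmooth}
For these solutions, $\|T_x(t)\|_{ul}\leq C|t|^{-1/2}$ for $0<|t|\leq t_1$, where $C$ depends only on $b,\delta,t_1$ and an upper bound for $\|\nu\|$.
\end{lemma}

\begin{proof}
The rescaled data $T_0(\sqrt{|t|}\,x+x_0)$ satisfy the same hypotheses, uniformly in $x_0$ and in $|t|\leq t_1$. It is therefore enough to bound $Y=\|T_x(t)\|_{L^2(0,1)}$ for $t=\pm1$.

Write $G=\un g$. Up to scalar factors $\psi^\pm$ are entire in $\lambda$, because $T_0$ is constant near $\pm\infty$. So $g$ is holomorphic for $\kappa>\kappa_0$, and it is bounded by \eqref{jost} and \eqref{Ebound}. We extend it by $g(\overline\lambda)=\overline{g(\lambda)}$. In both half-planes $g(P)=R(P,P')g(P')$.

Let $P=(t,x)$ with $0\leq x\leq1$, $P_*=(t,0)$ and $O_\eta=(0,-2t\eta)$. We apply Lemma \ref{lemcauchy} with $\kappa_1=2\kappa_0$, $f=g(P)$ and $f_\eta=R(P,O_\eta)T(O_\eta)$. Then
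$$f-f_\eta=R(P,P_*)\,R(P_*,O_\eta)\,(g-T)(O_\eta).$$
On $\Gamma$ the first factor is bounded, and $\|R(P_*,O_\eta)\|\leq Ce^{C|\Re z-\eta|}$ by \eqref{Phibound}. The solutions given by Lemma \ref{lemcomp} for $T_0$ decay at $-\infty$ and $+\infty$ respectively, so they are multiples of $\psi^-$ and $\psi^+$. By \eqref{GT}, $|(g-T)(0,y)|\leq C(e^{-c|\cdot|}*\nu)(y)$. It follows that
$$\mathcal J(z)=R(P,P_*;z)\,w(z),\qquad w\in L^1(\Gamma),\quad\|w\|_{L^2(\Gamma)}\leq C,$$
with $w$ independent of $x$. Integrating the formula of Lemma \ref{lemcauchy} in $\lambda$, we get uniformly in $x\in[0,1]$, as $\kappa\to\infty$,
$$g(P,i\kappa)=g_0(x)+\frac{g_1(x)}{i\kappa}+o(1/\kappa),\qquad g_1=-\frac1{2\pi i}\int_\Gamma \mathcal J(z)dz .$$
By \eqref{jost} and \eqref{GT}, $g_0=T$. Passing to the limit in $g_x=i\kappa T\wedge g$ gives $T_x=T\wedge g_1$. Therefore
$$Y^2=-\int_0^1g_1\cdot(T\wedge T_x)dx=\frac1{2\pi i}\int_\Gamma w\cdot\phi\,dz,\qquad\phi(z)=\int_0^1R(P_*,P;z)(T\wedge T_x)dx .$$
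The entire function $\phi$ has exponential type at most one. By the Paley--Wiener theorem, $\|\phi\|_{L^2(\Gamma)}\leq C\|\phi\|_{L^2(\R)}$, so $Y^2\leq C\|\phi\|_{L^2(\R)}$.

Since $T\wedge T_x=\Im(\overline uN)$, for real $\tau$ we have
$$\phi(\tau)=\Im\int_0^1e^{i\tau x}\,\overline u\,N^\tau dx,\qquad N^\tau=e^{-i\tau x}R(P_*,P;\tau)N .$$
By \eqref{boost}, $|N^\tau_x|=|u|$. So $N^\tau$ extends from $[0,1]$ to $\R$ with $\|N^\tau\|_{L^2}\leq C$ and $\|N^\tau_x\|_{L^2}\leq C(1+Y)$. Let $v=\overline u\,\mathbf 1_{[0,1]}$. The Plancherel and Cauchy--Schwarz inequalities give
$$|\phi(\tau)|^2\leq C(1+Y)^2\int\frac{|\hat v(\xi+\tau/2\pi)|^2}{(1+Y)^2+\xi^2}d\xi .$$
Integrating in $\tau$ we find $\|\phi\|^2_{L^2(\R)}\leq C(1+Y)Y^2$. Hence $Y^4\leq C(1+Y)Y^2$, and $Y\leq C$.
\end{proof}

Now let $T_0$ satisfy \eqref{H}, and take it right-continuous. The atoms of $\nu$ are smaller than $\pi$, and $\nu([x,x+1])\to0$ at infinity. By compactness, $\nu([x,x+2\delta])\leq b<\pi$ for some $b,\delta$. Define $T_0^n$ on each $[k/n,(k+1)/n]\subset[-n,n]$ by running smoothly and monotonically along the geodesic from $T_0(k/n)$ to $T_0((k+1)/n)$, and take it constant near the nodes and on the two remaining half-lines. Then $T_0^n\to T_0$ in $L^2_{loc}$. For large $n$ the curvature measures $\nu_n$ satisfy \eqref{bd}, and $\|\nu_n\|\leq C\|\nu\|$.

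By \eqref{Ebound} and Lemma \ref{lemcons}, the maps $T^n(t)$ stay in a compact subset of $L^2_{loc}$. By Lemma \ref{lemsmooth} and \eqref{SM}, they are equicontinuous in time with values in $H^{-1}_{loc}$. So a subsequence converges in $C(\R;L^2_{loc})$ to a map $T$ with
\begin{equation}\label{ul}
\|T_x(t)\|_{ul}\leq C(t_1)|t|^{-1/2},\qquad0<|t|\leq t_1 .
\end{equation}
For $t\neq0$, $T^n\wedge T^n_x$ converges weakly to $T\wedge T_x$. By dominated convergence in time, $T$ is a solution.

For uniqueness, note that \eqref{Ebound} holds for $T_0$ by Fatou's lemma. Let $T,\tilde T$ be two solutions with data $T_0$, on any interval containing $0$. The solutions of Lemma \ref{lemcons} can be taken equal at $t=0$. Then for $\kappa\geq\kappa_0$,
$$\Phi(P,O)\tilde\Phi(P,O)^{-1}=(\psi^-,\psi^+)(P)\,(\tilde\psi^-,\tilde\psi^+)(P)^{-1}.$$
The right side has norm at most $|\psi^-||\tilde\psi^+|+|\psi^+||\tilde\psi^-|\leq C$. The left side is entire. It is bounded for $\kappa\leq-\kappa_0$ by symmetry, and in the remaining strip by \eqref{growth} and the Phragm\'en--Lindel\"of principle. So it equals its value at $\lambda=0$, the identity. Hence $\Phi=\tilde\Phi$ and $T=\tilde T$.

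\subsection{The result on the tangent vector}
Since $T_0-K*T_0=\kappa^{-1}K*dT_0$, dominated convergence gives
$$\Q(T_0,\kappa)=\iint e^{-\kappa|x-y|}\,dT_0(x)\cdot dT_0(y)\longrightarrow\sum_jd_j^2 .$$
By Lemma \ref{lemtaub} this is the value of $\overline\Xi(T_0)$. For $t\neq0$, $T(t)$ is uniformly continuous by \eqref{ul}, so $D(T(t))=0$. Theorem \ref{thgen} yields
$$\overline\Xi(T(t))=\sum_j\big(d_j^2+\varphi(d_j)\big)=4\pi\sum_j\alpha_j^2,$$
and \eqref{law} is proved.

\subsection{Corners at the integers, and the normal vectors}
Let $A=R(O,(t,x);\tau)$ with $\tau$ real, and $T'=AT$. By \eqref{R},
$$T'_t=(T'\wedge T'_x)_x-2\tau T'_x .$$
The product rule used here is justified by mollifying $A$, since $A_x$ is bounded and $A_t\in L^1_{loc}$. Thus $T'(t,x+2\tau t)$ is a solution.

Suppose that $T_0$ is constant between consecutive integers, and take $\tau=2\pi$. Along each side, $A(0,x)$ makes one full turn about that side, so $T'(0)=T_0$. By uniqueness, $T'(t,x+4\pi t)=T(t,x)$. Fix $t\neq0$ and put $y=4\pi t$. The filament function of $T(t)$ is unique up to a constant phase, so \eqref{boost} gives, after iteration,
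\begin{equation}\label{quasi}
e^{2\pi ikx}u(x)=c_k\,u(x+ky),\qquad|c_k|=1,\quad k\in\Z .
\end{equation}

Let $B$ be a component of $T$, $N$ or $\overline N$. It is bounded and $\|B_x\|_{ul}<\infty$. So multiplication by $B$ and by its translates is uniformly bounded on $H^1(\R)$, hence on $H^{-1}(\R)$. We have $T_x\in H^{-1}$ because $\Q(T(t),\kappa)<\infty$. Therefore $u=T_x\cdot N$ and $B_x$ belong to $H^{-1}$. In particular $B_x(\cdot+a)\to0$ weakly as $|a|\to\infty$, and by equicontinuity $B(\cdot+a)-B(a)\to0$ locally uniformly. Approximating $u$ in $H^{-1}$ by test functions, we deduce that
$$\|u\,(B(\cdot+a)-B(a))\|_{H^{-1}}\longrightarrow0\qquad\text{as }|a|\to\infty .$$
We combine this with \eqref{frame} and \eqref{quasi}. Up to errors that tend to zero in $L^2_\xi(0,1)$ as $k\to\infty$,
\begin{align*}
\widehat{T_x}(k+\xi)&\simeq\tfrac12c_ke^{-2\pi iky\xi}\,\hat u(\xi)\,\overline{N(-ky)}+\tfrac12\overline{c_{-k}}\,e^{2\pi iky\xi}\,\overline{\hat u(-\xi)}\,N(ky),\\
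\widehat{N_x}(k+\xi)&\simeq-c_ke^{-2\pi iky\xi}\,\hat u(\xi)\,T(-ky).
\end{align*}
In the squared norm of the first expression, the cross term tends to zero by the Riemann--Lebesgue lemma. Moreover $|N|^2=2$, and $|\hat u|$ is $1$-periodic by \eqref{quasi}. So $\Xi(T(t))$ and $\Xi(N(t))$ exist, and both equal $\int_0^1|\hat u|^2$. This common value is then $\overline\Xi(T(t))$. At $t=0$, $\widehat{T_x}$ is periodic, so $\Xi(T_0)=\overline\Xi(T_0)$. Theorem \ref{th} is proved.

\section{The energy of closed polygons and closed curves}\label{sectclosed}
We prove Theorem \ref{thclosed}. The time $t$ is fixed. Constants may depend on $t,b,\delta$ and $T_0$, and they depend on $n$ only when written $O_n$. The integrals defining $\E$ and $\Q$, and the outer integral in \eqref{defect}, are now taken over a period, with $m$ the periodic solution $m^-$ defined below. Lemmas \ref{lemtaub}, \ref{lemdefect} and \ref{lemcorner}(i) hold with the same proofs. Lemma \ref{lemsmooth} has no periodic counterpart, so we have to exclude concentration in another way.

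\subsection{The Floquet solutions}
In this subsection we work with $T^n$ and omit the index $n$. Normalize $\Psi$ to be the identity at $O$, and let $M(\lambda)=\Psi(0,1,\lambda)$. Then $\Psi(s,x+1)=\Psi(s,x)M$ for all $s,x$.

By Lemma \ref{lemcomp} and \eqref{bike}, some solution at time $0$ satisfies $|\psi(j)|\geq e^{(\kappa/2-C)j}|\psi(0)|$ for $j\in\mathbb N$. After increasing $\kappa_0$, the eigenvalues of $M$ for $\kappa>\kappa_0$ are therefore $e^{\mp ip/2}$, with $p(\lambda)$ holomorphic and
\begin{equation}\label{p}
2\leq\kappa-C\leq\Im p\leq\kappa .
\end{equation}
As $\Im(p-\lambda)$ is bounded, $|p'|\leq C$ for $\kappa\geq\kappa_1:=2\kappa_0$.

Let $\Pi^\mp$ be the corresponding spectral projectors of $M$, and $\psi^\mp$ the corresponding solutions of \eqref{lax}, with $\det(\psi^-,\psi^+)=1$. The product $|\psi^-||\psi^+|$ at $(s,x)$ is the norm of a spectral projector of $\Phi((s,x+1),(s,x))$. This matrix has norm at most $e^{\kappa/2}$. So \eqref{p} and \eqref{bike} give, at all times,
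\begin{equation}\label{floq}
1\leq|\psi^-||\psi^+|\leq C,\qquad\E=2\kappa\int_0^1|T\pm m^\pm|^2dx=4(\kappa-\Im p)\leq C .
\end{equation}
In particular $T^n(t)$ is precompact in $L^2(0,1)$. Also, $\log|\psi^-|-\frac x2\Im p$ is periodic in $x$, with oscillation at most $C$.

\begin{lemma}\label{lemtime}
There is $s_n\in\R$ such that for all $x$ and all $\kappa\geq\kappa_1$,
\begin{equation}\label{timebound}
\|\Psi(t,x+s_n)\Pi^\mp\|\leq Ce^{\pm\frac12\Im(px-p^2t)} .
\end{equation}
\end{lemma}

\begin{proof}
In a parallel frame, $\psi_x=U\psi$ becomes $\phi_x=(-\frac{i\lambda}2\sigma_3+q)\phi$, with $q$ smooth and off-diagonal. An integration by parts in the first Duhamel iterate and Gronwall's lemma show that its transfer matrix over $[0,1]$ is $e^{-i\lambda\sigma_3/2}+O_n(e^{\kappa/2}/|\lambda|)$. The holonomy of the frame is a constant diagonal unitary matrix. Taking traces, we get $p=\lambda+\gamma+O_n(1/|\lambda|)$ for some real $\gamma=\gamma_n$. In particular $\E=O_n(1/|\lambda|)$. Set
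$$H(\lambda)=\log\frac{|\psi^-(t,0)|}{|\psi^-(O)|}+\frac t2\Im\big((p-\gamma)^2\big) .$$
By \eqref{flux}, the time derivative of $\int_0^1Fdx$ is $O_n(|\tau|\E+\sqrt{\kappa\E})=O_n(1)$, while $F$ oscillates by at most $C$ on $[0,1]$. Since $(p-\gamma)^2=\lambda^2+O_n(1)$, we obtain $H=O_n(1)$ for $\kappa\geq\kappa_1$.

We now make this bound uniform in $n$. Let $h=\sup_{\kappa=\kappa_1}|H|<\infty$. By \eqref{floq}, $\pm H$ differs by $O(1)$ from the subharmonic function $\log\|\Psi(t,0)\Pi^\mp\|\pm\frac t2\Im((p-\gamma)^2)$. The maximum principle gives $|H|\leq h+C$ for $\kappa\geq\kappa_1$.

Fix $\eta\in\R$. Let $y=-2t\,\Re(p(\eta+i\kappa_1)-\gamma)$ and $\Phi=\Phi((t,0),(0,y))$. Again by \eqref{floq},
$$\log\|\Phi\|=\Big|\log\frac{|\psi^-(t,0)|}{|\psi^-(0,y)|}\Big|+O(1)=\Big|H-\Im p\,\Big(t\,\Re(p-\gamma)+\frac y2\Big)\Big|+O(1).$$
Since $|p'|\leq C$, it follows that $\log\|\Phi\|\leq h+C+C|\tau-\eta|$ on the line $\kappa=2\kappa_1$. On the real axis $\log\|\Phi\|=0$. Consider the subharmonic function
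$$\log\|\Phi\|-\Re\big((\lambda-\eta)^2\big)-\frac{h\kappa}{2\kappa_1}$$
in the strip $0\leq\kappa\leq2\kappa_1$. It is at most $C$ on the boundary, and it tends to $-\infty$ at both ends by \eqref{growth}. Evaluating at $\eta+i\kappa_1$ gives $|H(\eta+i\kappa_1)|\leq h/2+C$. As $\eta$ is arbitrary, $h\leq2C$. So $H=O(1)$, which is \eqref{timebound} with $s_n=-2\gamma t$.
\end{proof}

\subsection{Passage to the limit}
From now on $M$ is the monodromy matrix of $T_0$. We have $M_n\to M$ locally uniformly, and we choose the branches so that $p_n\to p$. Along a subsequence, $T^n(t,\cdot+s_n)$ converges to a translate of $T^*$. Translations do not affect the theorem, so we call this limit $T^*$.

By \eqref{timebound} and symmetry, $\|\Psi_n(t,s_n,\lambda)\|\leq e^{C(1+|\lambda|^2)}$ for $|\kappa|\geq\kappa_1$. The same bound follows in the strip from the maximum principle, applied after multiplication by $e^{-C\lambda^2}$. So, along a subsequence, $\Psi_n(t,x+s_n,\lambda)\to\Psi^*(x,\lambda)$. The limit is entire of finite order and unitary for real $\lambda$. It solves the first equation in \eqref{lax} for $T^*$, and $\Psi^*(x+1)=\Psi^*(x)M$. It also inherits \eqref{timebound}. In particular \eqref{floq} holds for $T_0$ and for $T^*$ with the same $p$.

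By Wiener's theorem, $\overline\Xi(T_0)=\sum_jd_j^2$. So Lemmas \ref{lemtaub} and \ref{lemcorner}(i) give
\begin{equation}\label{Elim}
\E(T^*,i\kappa)=\E(T_0,i\kappa)\longrightarrow4\pi\sum_j\alpha_j^2 .
\end{equation}
If $T^*$ is regulated, the same two lemmas applied to $T^*$ prove the last assertion of the theorem.

\subsection{Approximate Galilean invariance}
There is a finite matrix-valued measure $\mu$ on $[0,1]$ such that
$$B(\lambda):=e^{i\lambda/2}M(\lambda)=\int e^{i\lambda s}d\mu(s).$$
Indeed, for a step function with values $T_j$ on intervals of lengths $l_j$, $B$ is the ordered product of the matrices $P_j+e^{i\lambda l_j}(1-P_j)$, where $P_j=(1+\un{T_j})/2$ is an orthogonal projector. We have $\|(1-P_{j+1})P_j\|=\|P_{j+1}(1-P_j)\|=|T_{j+1}-T_j|/2$. So the norms of the coefficients in the expanded product add up to at most $2\prod_j(1+|T_{j+1}-T_j|/2)$. For step functions sampling $T_0$ this is at most $2e^{\nu([0,1])/2}$, and we take a weak limit.

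As $\kappa\to\infty$, $B\to\mu(\{0\})$ uniformly in $\tau$. By \eqref{p}, this limit has one zero and one nonzero eigenvalue. Near such a matrix the eigenvalues and eigenvectors are holomorphic functions of the entries. Hence, after increasing $\kappa_1$, we can write
$$M=X_0\,e^{-ip\sigma_3/2}X_0^{-1},\qquad\det X_0=1,\qquad\kappa\geq\kappa_1,$$
where $X_0$ and $p-\lambda$ are bounded, holomorphic and Lipschitz functions of $B(\lambda)$. By \eqref{timebound},
$$X(x,\lambda)=\Psi^*(x,\lambda)X_0(\lambda)\,e^{\frac i2(px-p^2t)\sigma_3}$$
is bounded. It is holomorphic in $\lambda$ and $1$-periodic in $x$, and the matrix $G$ of $T^*$ is $X\sigma_3X^{-1}$. We measure concentration at the point $x$ and at the scale $1/\kappa$ by
$$\Delta(x,\kappa)=\|G(x,2i\kappa)-G(x,i\kappa)\| .$$

\begin{lemma}\label{lemalmost}
For every $\epsilon>0$ there are infinitely many $\zeta\in4\pi\Z$ such that, for $\kappa$ large enough depending on $\zeta$ and $\epsilon$,
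$$\Delta(x,\kappa)\leq C\Delta(x+2\zeta t,\kappa)+C\epsilon\qquad\forall x\in\R .$$
The constant $C$ does not depend on $\epsilon$ or $\zeta$.
\end{lemma}

\begin{proof}
Let $r_\zeta(\tau)=\|B(\tau+\zeta+i\kappa_1)-B(\tau+i\kappa_1)\|$. By Wiener's theorem,
$$\limsup_{\kappa\to\infty}\int\frac{\kappa\,r_\zeta(\tau)^2}{\tau^2+\kappa^2}d\tau\leq C\sum_s\|\mu(\{s\})\|^2|e^{i\zeta s}-1|^2 .$$
By Dirichlet's theorem on simultaneous approximation, the right side is smaller than $\epsilon^2$ for infinitely many $\zeta\in4\pi\Z$. Fix such a $\zeta$. Let $x'=x+2\zeta t$ and $S=e^{-\frac i2(\zeta x+\zeta^2t)\sigma_3}$. For $\kappa\geq\kappa_1$ define
$$W(\lambda)=X(x',\lambda+\zeta)\,S\,X(x,\lambda)^{-1},$$
and extend it to $\kappa\leq-\kappa_1$ by $W(\overline\lambda)=(W(\lambda)^*)^{-1}$. It is bounded and holomorphic, and
\begin{equation}\label{conj}
G(x',\lambda+\zeta)=W(\lambda)G(x,\lambda)W(\lambda)^{-1},\qquad\kappa\geq\kappa_1 .
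\end{equation}

We show that $W$ is locally close to entire functions. For $\eta\in\R$ let $y$ be the integer part of $x-2t\eta$, and set
$$W_\eta(\lambda)=\Psi^*(x'-y,\lambda+\zeta)\,\Psi^*(x-y,\lambda)^{-1}.$$
Put $\tilde p=p(\lambda+\zeta)-\zeta$, $\vartheta=p(x-y)-p^2t$ and $\tilde\vartheta=\tilde p(x-y)-\tilde p^2t$. Then
$$(\tilde p+\zeta)(x'-y)-(\tilde p+\zeta)^2t=\tilde\vartheta+\zeta x+\zeta^2t-\zeta y .$$
Since $X$ is periodic in $x$ and $e^{i\zeta y/2}=1$, we get
$$W_\eta=X(x',\lambda+\zeta)\,S\,\Big[e^{-\frac i2\tilde\vartheta\sigma_3}X_0(\lambda+\zeta)^{-1}X_0(\lambda)\,e^{\frac i2\vartheta\sigma_3}\Big]X(x,\lambda)^{-1}.$$
On the line $\kappa=\kappa_1$, both $p$ and $\tilde p$ equal $\tau+O(1)$, and
$$|\tilde p-p|+\|X_0(\lambda+\zeta)-X_0(\lambda)\|\leq Cr_\zeta(\tau).$$
Moreover $\Im\vartheta=(x-y-2t\,\Re p)\Im p$, and likewise for $\tilde\vartheta$. Also $\tilde\vartheta-\vartheta=(\tilde p-p)(x-y-(p+\tilde p)t)$. Hence
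$$|\Im\vartheta|+|\Im\tilde\vartheta|\leq C(1+|\tau-\eta|),\qquad|\tilde\vartheta-\vartheta|\leq Cr_\zeta(\tau)(1+|\tau-\eta|).$$
Therefore $\|W-W_\eta\|\leq Cr_\zeta(\tau)e^{C|\tau-\eta|}$ on this line. The same holds on $\kappa=-\kappa_1$, because $W_\eta$ has the same symmetry as $W$, and $A\mapsto(A^*)^{-1}$ is an isometry of $SL_2(\mathbb C)$ for the norm distance. Lemma \ref{lemcauchy} and the Cauchy--Schwarz inequality now give, for large $\kappa$ and uniformly in $x$,
$$\|W'(i\kappa)\|\leq C\int\frac{r_\zeta(\tau)}{\tau^2+\kappa^2}d\tau\leq\frac{C\epsilon}\kappa .$$
Thus $\|W(2i\kappa)-W(i\kappa)\|\leq C\epsilon$. As $G$ is bounded and holomorphic, $\|G(x',i\kappa+\zeta)-G(x',i\kappa)\|\leq C|\zeta|/\kappa$. The lemma follows from \eqref{conj} at $\lambda=i\kappa$ and $\lambda=2i\kappa$.
\end{proof}

\subsection{Irrational times}
By \eqref{GT} and \eqref{floq},
\begin{equation}\label{GL2}
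\kappa\int_0^1\|G(x,i\kappa)-\un{T^*}(x)\|^2dx\leq C,
\end{equation}
so $\kappa\int_0^1\Delta^2dx\leq C$. Since $G_x=[U,G]$, the bounded function $\Delta(\cdot,\kappa)$ is $C\kappa$-Lipschitz. Hence $\sum_i\Delta(x_i,\kappa)^3\leq C$ whenever the points $x_i$ are $C/\kappa$-separated modulo $1$.

Suppose that $\pi t\notin\mathbb Q$. Given $\epsilon$ and $J$, take distinct $\zeta_1,\dots,\zeta_J$ from Lemma \ref{lemalmost}. The numbers $2\zeta_it$ are distinct modulo $1$. So, for large $\kappa$ and every $x$, one of the $\Delta(x+2\zeta_it,\kappa)$ is at most $CJ^{-1/3}$. Then $\Delta(x,\kappa)\leq CJ^{-1/3}+C\epsilon$. As $\epsilon$ and $J$ are arbitrary,
$$\sup_x\Delta(x,\kappa)\longrightarrow0\qquad\text{as }\kappa\to\infty .$$

Let $m=m^-$ at $\lambda=i\kappa$. By \eqref{GT}, for each fixed $j$ we now have $|T^*-m|\leq\|G(\cdot,2^ji\kappa)-\un{T^*}\|+o(1)$, uniformly in $x$. We apply \eqref{GL2} at $2^j\kappa$ and then let $j\to\infty$. This gives, for every $L$,
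$$\sup_y\ \kappa\int_y^{y+L/\kappa}|T^*-m|^2dx\longrightarrow0 .$$
Since $|m_x|\leq\kappa|T^*-m|$, it follows that the function $\omega$ of Lemma \ref{lemdefect} tends to zero uniformly. So $\E(T^*,i\kappa)-\Q(T^*,\kappa)\to0$. Together with \eqref{Elim} and Lemma \ref{lemtaub} this proves \eqref{lawclosed}, and with it Theorem \ref{thclosed}.

\end{document}
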